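\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{setup}{Setup}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Pk}{\mathbb P^1_k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Line bundle summands and purity on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prest and Sl\'avik proved that, on the projective line over a field, line bundles are the only indecomposable quasicoherent sheaves which are pure-injective for categorical purity but not for geometric purity. We give a short elementary proof, using neither derived categories nor any classification of pure-injective modules. It rests on an explicit formula which splits a line bundle off any quasicoherent sheaf with non-zero first cohomology.
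\end{abstract}

\maketitle

A short exact sequence of modules is pure when every map from a finitely presented module to its last term lifts to its middle term. For quasicoherent sheaves one may ask for such liftings globally, or only on affine open sets. This leads to \emph{categorical} and \emph{geometric} purity respectively (see \cite{EEO}), and so to two kinds of pure-injective sheaf. Prest and Sl\'avik \cite[Theorem 5.5]{PS} compared them on the projective line over a field: apart from the line bundles, all indecomposable categorically pure-injective sheaves are geometrically pure-injective. This is the theorem which determines the points of the Ziegler spectrum of the projective line.

The proof in \cite{PS} goes through Beilinson's derived equivalence with the Kronecker algebra, the Ziegler spectrum of the derived category of a hereditary ring, and the classification of indecomposable pure-injective Kronecker modules. Krause and Stevenson \cite[Proposition 4.4.1]{KS} list the indecomposable pure-injective sheaves by means of the same equivalence; a recent treatment of the module classification is \cite{AHK}. Kussin and Laking \cite{KL} work over a much wider class of curves. They classify the indecomposable pure-injectives having no non-zero map to a vector bundle, and show that over a domestic curve all the others are vector bundles. To reach the theorem along any of these routes, one first lists the points and then inspects the list.

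Here we use essentially the same two cases as \cite{KL}, but need no list. In Section \ref{section-summands} we show by linear algebra that non-zero first cohomology forces a line bundle to split off. In Section \ref{section-purities} we deduce that the two purities agree on sequences whose first term has no such summand. The theorem of Prest and Sl\'avik, in a form which does not require indecomposability (Theorem \ref{main}), then follows from the definition of pure-injectivity. The only structure theory used is that of finitely generated modules over a principal ideal domain. Section \ref{section-points}, which is not needed for the theorem, recovers the list of points from it.

\begin{setup}
We fix an arbitrary field $k$, and \emph{sheaf} means quasicoherent sheaf on $\Pk$. The standard charts are $U=\Spec k[t]$ and $V=\Spec k[t^{-1}]$, and $W=U\cap V$. A sheaf $\mc M$ is thus a diagram
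\[ \mc M(U)\longrightarrow \mc M(W)\longleftarrow \mc M(V) \]
of modules over $k[t]$, $k[t,t^{-1}]$ and $k[t^{-1}]$, whose arrows are the localizations at $t$ and at $t^{-1}$. Morphisms are compatible triples of module maps, and exactness is checked termwise. We denote both restriction maps, which need not be injective, by $u\mapsto\bar u$, and we write $\mc M_+$ and $\mc M_-$ for the images of $\mc M(U)$ and $\mc M(V)$ in $\mc M(W)$. For every $m\in\mc M(W)$ we have
\begin{equation}\label{denominators}
t^jm\in\mc M_+\quad\text{and}\quad t^{-j}m\in\mc M_-\qquad\text{for all sufficiently large }j.
\end{equation}

Multiplying the two restriction maps by $t^a$ and $t^b$, where $a,b\in\Z$, gives the \emph{twist} $\mc M\otimes\mc O(b-a)$. This operation is an autoequivalence which preserves line bundles, and it replaces $\mc M_+$, $\mc M_-$ by $t^a\mc M_+$, $t^b\mc M_-$. In particular $\mc O(-2)$ is represented by the diagram
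\[ \omega=\bigl(\,t\,k[t]\hookrightarrow k[t,t^{-1}]\hookleftarrow t^{-1}k[t^{-1}]\,\bigr). \]
\end{setup}

We keep the terminology of \cite{PS}.

\begin{defn}
A short exact sequence of sheaves is \emph{c-pure} if $\Hom(\mc F,-)$ is exact on it for each finitely presented, that is, coherent, sheaf $\mc F$. It is \emph{g-pure} if its sections over $U$ and over $V$ form pure-exact sequences of modules. A sheaf $\mc N$ is \emph{c-pure-injective} (\emph{g-pure-injective}) if $\Hom(-,\mc N)$ is exact on all c-pure (g-pure) sequences.
\end{defn}

One may equivalently define g-purity by purity on all stalks, or by exactness under all tensor products; see \cite[Propositions 3.2--3.4]{EEO}.

\section{Line bundle summands in \texorpdfstring{$\QCoh(\Pk)$}{QCoh(P1)}}
\label{section-summands}

Since $\Hh^1(\Pk,\mc M)=\mc M(W)/(\mc M_++\mc M_-)$, the hypothesis of the following lemma says that some twist of $\mc M$ has non-zero first cohomology. No finiteness or purity condition is imposed on $\mc M$.

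\begin{lemma}\label{splitting}
Let $\mc M$ be a sheaf with $\mc M(W)\neq t^a\mc M_++t^b\mc M_-$ for some $a,b\in\Z$. Then some $\mc O(n)$ is a direct summand of $\mc M$.
\end{lemma}
\begin{proof}
Pick $s\in\mc M(W)$ outside $t^a\mc M_++t^b\mc M_-$. Keep lowering $a$ or raising $b$ by one, as long as this can be done with $s$ remaining outside; by \eqref{denominators} the process stops. After a twist we may assume that it stops at $a=b=0$, so that
\[ s\notin\mc M_++\mc M_-,\qquad s\in t^{-1}\mc M_++\mc M_-,\qquad s\in\mc M_++t\mc M_-. \]
Choose $x\in\mc M_+$ and $y\in\mc M_-$ with $s-y\in t^{-1}\mc M_+$ and $s-x\in t\mc M_-$. As $\mc M_+\subseteq t^{-1}\mc M_+$ and $\mc M_-\subseteq t\mc M_-$, the element $s-x-y$ lies in $t^{-1}\mc M_+\cap t\mc M_-$, and it is still outside $\mc M_++\mc M_-$. Replacing $s$ by this element, we have
\[ ts=\bar u,\qquad t^{-1}s=\bar v\qquad\text{for some }u\in\mc M(U),\ v\in\mc M(V). \]
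Hence sending the free generators $t$, $1$, $t^{-1}$ of the three terms of $\omega$ to $u$, $s$, $v$ defines a morphism $i\colon\omega\to\mc M$.

To construct a retraction, take a $k$-linear map $\lambda\colon\mc M(W)\to k$ which vanishes on $\mc M_++\mc M_-$ and has $\lambda(s)=1$. For $m\in\mc M(W)$ put
\begin{equation}\label{retraction}
p(m)=\sum_{j\in\Z}\lambda(t^{-j}m)\,t^j.
\end{equation}
The sum is finite by \eqref{denominators}, and $p(tm)=tp(m)$, so $p\colon\mc M(W)\to k[t,t^{-1}]$ is a module map. For $m\in\mc M_+$ the terms with $j\leq0$ vanish, and for $m\in\mc M_-$ those with $j\geq0$ vanish. Thus $p$ and its composites with the restriction maps form a morphism $p\colon\mc M\to\omega$. Finally, $t^{-j}s\in\mc M_++\mc M_-$ for every $j\neq0$, so $p(s)=1$. Therefore $p\circ i$ is the identity on $\omega(W)$, and hence also on its submodules $\omega(U)$ and $\omega(V)$.
\end{proof}

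\begin{remark}
The ideas in this proof have classical sources. An extremal twist is the starting point of Grothendieck's splitting of vector bundles \cite{G}, and \eqref{retraction} is Serre duality written in coordinates. The statement is a sheaf counterpart of Ringel's results on preinjective direct summands of infinite-dimensional modules; see \cite[\S3]{R} and \cite[\S2]{AHK}.
\end{remark}

We shall also need the well-known decomposition of coherent sheaves (see \cite{G,HM} for vector bundles). It follows from the same lemma.

\begin{cor}\label{coherent}
Every coherent sheaf $\mc F$ is a finite direct sum of line bundles $\mc O(n)$ and coherent sheaves supported at a single closed point.
\end{cor}
\begin{proof}
We use induction on the rank of $\mc F(W)$. In rank zero the support of $\mc F$ is a finite set of closed points, and $\mc F$ is the direct sum of its parts at these points. In positive rank there is a surjective module map $\varphi\colon\mc F(W)\to k[t,t^{-1}]$. Since $\mc F(U)$ and $\mc F(V)$ are finitely generated, for large $a$ we have
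\[ \varphi(t^a\mc F_++t^{-a}\mc F_-)\subseteq t\,k[t]+t^{-1}k[t^{-1}]. \]
The right-hand side does not contain $1$, so Lemma \ref{splitting} splits off some $\mc O(n)$, and the complement has smaller rank.
\end{proof}

\section{Relation between the two purities}
\label{section-purities}

By Corollary \ref{coherent}, c-purity can be tested on two kinds of sheaf. Geometric purity deals with one kind, as in \cite[Proposition 5.2]{PS}, and Lemma \ref{splitting} deals with the other.

\begin{prop}\label{g-implies-c}
Suppose that no line bundle is a direct summand of $\mc N$. Then every g-pure sequence $0\to\mc N\to\mc M\to\mc C\to0$ is c-pure.
\end{prop}
\begin{proof}
We must lift every morphism $\mc F\to\mc C$ to $\mc M$, where $\mc F$ is either coherent and supported at one closed point $z$, or equal to some $\mc O(n)$.

In the first case assume by symmetry that $z\in U$. Purity of the sequence of sections over $U$ gives a lifting over $U$. It glues with the zero morphism over $\Pk\setminus\{z\}$, where $\mc F$ vanishes, to a lifting over $\Pk$.

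In the second case we may assume $\mc F=\mc O$, as twisting preserves the hypotheses. We then have to lift a global section of $\mc C$. Lift it over the two charts to $u\in\mc M(U)$ and $v\in\mc M(V)$. The difference $\bar u-\bar v$ lies in $\mc N(W)$, which equals $\mc N_++\mc N_-$ by Lemma \ref{splitting}. So $\bar u-\bar v=\bar x-\bar y$ with $x\in\mc N(U)$ and $y\in\mc N(V)$, and the sections $u-x$ and $v-y$ glue to the required global section of $\mc M$.
\end{proof}

\begin{thm}\label{main}
A c-pure-injective sheaf on $\Pk$ with no line bundle as a direct summand is g-pure-injective. In particular, an indecomposable c-pure-injective sheaf is g-pure-injective unless it is a line bundle.
\end{thm}
\begin{proof}
Let $\mc N$ be as in the first assertion, let $0\to\mc A\to\mc B\to\mc C\to0$ be g-pure, and let $f\colon\mc A\to\mc N$ be a morphism. The pushout along $f$ is an exact sequence
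\[ 0\to\mc N\to\mc M\to\mc C\to0. \]
It is g-pure: over either chart, a map from a finitely presented module to $\mc C$ lifts to $\mc B$, and hence to $\mc M$. By Proposition \ref{g-implies-c} it is c-pure, so c-pure-injectivity of $\mc N$ provides a retraction $\mc M\to\mc N$. The composite $\mc B\to\mc M\to\mc N$ extends $f$.
\end{proof}

\begin{remark}\label{necessary}
The condition on summands is necessary (cf.\ \cite[Example 5.1]{PS}). Indeed, the Euler sequence $0\to\mc O(n)\to\mc O(n+1)^2\to\mc O(n+2)\to0$ splits on both charts but not globally, so no line bundle is g-pure-injective.

That g-pure sequences are c-pure when all twists of their first term have vanishing $\Hh^1$ is also a consequence of \cite[Propositions 4.11 and 5.7]{PS}. The second of those results is, however, deduced there from the theorem; we have argued in the opposite direction.
\end{remark}

\section{Application: Points of the Ziegler spectrum}
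\label{section-points}

We finish by recovering the explicit list of \cite{KS,PS}. Two general facts about locally finitely presented categories enter here for the first time: the pure-exact sequences are the direct limits of split exact sequences, and an indecomposable pure-injective object has a local endomorphism ring (see \cite[\S3]{CB} and \cite[\S2]{KL}).

For a $k[t]$-module $P$, let
\[ \iota_{U,*}P=\bigl(P\to P[t^{-1}]\xleftarrow{\ =\ }P[t^{-1}]\bigr) \]
be its direct image from $U$. The functor $\iota_{U,*}$ is fully faithful and right adjoint to $\mc M\mapsto\mc M(U)$. We define $\iota_{V,*}$ symmetrically.

\begin{cor}
The indecomposable c-pure-injective sheaves are the line bundles and the sheaves $\iota_{Y,*}P$, where $Y\in\{U,V\}$ and $P$ is an indecomposable pure-injective $\mc O(Y)$-module. Exactly those of the second kind are g-pure-injective.
\end{cor}
\begin{proof}
Both $\iota_{Y,*}$ and its left adjoint commute with direct limits, so they preserve categorical purity. Hence $\iota_{Y,*}P$ is c-pure-injective if $P$ is pure-injective, by adjunction, and the converse holds by full faithfulness. Moreover, $P$ and $\iota_{Y,*}P$ have the same endomorphism ring.

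Formula \eqref{retraction} gives a natural isomorphism
\[ \Hom_k\bigl(\mc M(W)/(\mc M_++\mc M_-),k\bigr)\cong\Hom(\mc M,\omega), \]
whose inverse takes the coefficient of $t^0$. The quotient on the left commutes with direct limits in $\mc M$, so it is exact on c-pure sequences. Thus $\omega$, and by twisting every line bundle, is c-pure-injective.

Now let $\mc N$ be an indecomposable c-pure-injective sheaf which is not a line bundle. The natural map
\[ \mc N\to\iota_{U,*}\mc N(U)\oplus\iota_{V,*}\mc N(V) \]
is a split monomorphism on each chart, so it splits by Theorem \ref{main}. Since the endomorphism ring of $\mc N$ is local, one of the two components $\mc N\to\iota_{Y,*}\mc N(Y)$ is a split monomorphism. A complement of its image vanishes on $Y$, so its inclusion into $\iota_{Y,*}\mc N(Y)$ is zero by adjunction. Hence $\mc N\cong\iota_{Y,*}\mc N(Y)$.

The last assertion follows from Theorem \ref{main} and Remark \ref{necessary}.
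\end{proof}

The indecomposable pure-injective $k[t]$-modules are $k(t)$ and, for each irreducible polynomial $f$, the modules $k[t]/(f^n)$ with $n\geq1$, the $f$-Pr\"ufer module and the $f$-adic completion of $k[t]$; see \cite[\S5.2.1]{P}. Besides the line bundles, the Ziegler spectrum of $\QCoh(\Pk)$ therefore consists of the sheaf of rational functions and, at each closed point, the indecomposable torsion coherent sheaves, one Pr\"ufer sheaf and one adic sheaf.

\end{document}
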